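\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{TheoremA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\bmo}{{\rm BMO}_P}
\newcommand{\on}{\overline\nabla}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Commutators of the Riesz transform on complete manifolds]
{BMO spaces associated to the Poisson semigroup and commutators of the Riesz transform on complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete Riemannian manifold and let $R=\nabla\Delta^{-1/2}$ be its Riesz transform. We prove the Coifman--Rochberg--Weiss commutator estimate for $R$ with no doubling condition, no heat kernel bound and no curvature assumption. The symbols belong to the space $\bmo(M)$, in which mean oscillation is computed with the Poisson kernel. Commutators of all orders are bounded on $L^p(M)$ for $1<p<q_+$, where $q_+\ge2$ is the supremum of the exponents for which $R$ is bounded, and the estimate fails for $p>q_+$. For $p<2$ the constants do not depend on the manifold. The main step is a two-weight inequality for $R$ which holds for every weight. As applications, we obtain a div-curl lemma and gradient estimates for elliptic equations whenever $q_+>2$.
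\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and statement of main results}
John and Nirenberg \cite{JN} showed that a function of bounded mean oscillation on $\R^n$ is exponentially integrable on every cube. A central consequence is the theorem of Coifman, Rochberg and Weiss \cite{CRW}: if $T$ is a Riesz transform and $b\in{\rm BMO}(\R^n)$, then the commutator $[b,T]f=bTf-T(bf)$ is bounded on $L^p$ for $1<p<\infty$. This theorem is closely tied to weighted norm inequalities. It yields the div-curl lemma \cite{CLMS} and $W^{1,p}$ estimates for equations with discontinuous coefficients \cite{IS}. Its classical proofs rely on bounds for the kernel of $T$ and on the doubling condition
\begin{equation}\label{doubling}
\mu(B(x,2r))\le C\mu(B(x,r)).
\end{equation}

Throughout the paper, $M$ is a complete connected Riemannian manifold without boundary, $\mu$ is a measure on $M$ with a smooth positive density, and $\Delta=\nabla^*\nabla\ge0$ is the corresponding Laplacian. The Riesz transform $R=\nabla\Delta^{-1/2}$ is a contraction on $L^2$, and we put
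$$
q_+=\sup\{p\ge2:\ R \text{ is bounded on } L^p(M)\}.
$$
Two lines of work lead to the question studied here.

\smallskip
{\it (i) Riesz transforms on manifolds.}
Strichartz \cite{Str} asked when $R$ is bounded on $L^p$. Bakry \cite{Ba} proved that $q_+=\infty$ under non-negative Ricci curvature. Under \eqref{doubling} and a Gaussian upper bound for the heat kernel, Coulhon and Duong \cite{CD} obtained the range $1<p\le2$; see \cite{ACDH} for $p>2$. A model non-doubling space is the manifold with ends $\mathfrak R^n\sharp\,\R^m$, where $\mathfrak R^n=\R^n\times\mathbb S^{m-n}$ and $m>n\ge3$. There $R$ is bounded exactly for $1<p<n$ \cite{HS}. Recently R.~Chen, Jiang, B.~Li and H.-Q.~Li \cite{CJLL}, building on the obstacle method of \cite{OSS}, proved that $R$ is bounded for $1<p\le2$ on every complete manifold. P.~Chen, Duong, J.~Li and Yan \cite{CDLY} then showed that a pointwise gradient estimate for the heat semigroup implies $q_+=\infty$.

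The general theory of weights and commutators has remained within the earlier hypotheses. The closest result to ours is that of Auscher and Martell \cite{AM}, who proved weighted and commutator estimates for $R$ under \eqref{doubling} and a Gaussian upper bound. See \cite{BFP} for sharp weighted bounds in the doubling setting, and \cite{DDP} for dimension-free weighted bounds under non-negative curvature.

\smallskip
{\it (ii) BMO spaces defined by semigroups.}
Such spaces have been studied in probability \cite{Va}, for operators with rough kernels on doubling spaces \cite{DY}, and for Markov semigroups \cite{JM,SZ}. P.~Chen, Duong, J.~Li, Song and Yan \cite{CDLSY} built a BMO theory on $\mathfrak R^n\sharp\,\R^m$, including a John--Nirenberg inequality and interpolation of holomorphic families. We take our guiding idea from that paper. When doubling fails, the Poisson semigroup should do the averaging, both in the oscillation of a function and in the maximal function whose level sets govern the proof.

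\smallskip
The problem is whether the commutator theorem for $R$ survives when all geometric hypotheses are removed. To our knowledge this was open even on $\mathfrak R^n\sharp\,\R^m$. We show that it does.

Let $P_t=e^{-t\sqrt\Delta}$. Since $P_t1$ may be smaller than $1$, we write
$$
\av{g}_{x,t}=\frac{P_tg(x)}{P_t1(x)},\qquad \M g(x)=\sup_{t>0}P_t|g|(x).
$$

\begin{definition}\label{def}
A real measurable function $b$ belongs to $\bmo(M)$ if
$$
\|b\|_{\bmo}:=\sup_{x\in M,\ t>0}\ \inf_{a\in\R}\ \av{|b-a|}_{x,t}<\infty.
$$
\end{definition}

This is an $L^1$ version of the space denoted ${\rm bmo}$ in \cite{JM}. Clearly $\|b\|_{\bmo}\le\|b\|_\infty$. Under \eqref{doubling} and a Gaussian upper bound, $P_t1=1$ and the kernel of $P_t$ at $x$ is at most
$$
C\sum_{k\ge0}2^{-k}\mu(B(x,2^kt))^{-1}1_{B(x,2^kt)}.
$$
In that case $\bmo(M)$ contains the classical space ${\rm BMO}(M)$, and $\M$ is dominated by the Hardy--Littlewood maximal operator.

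The seminorm of \cite{CDLSY} measures the distance from $b$ to $P_tb$ rather than to a constant, and this change is necessary here. Indeed, $\mathfrak R^n\sharp\,\R^m$ carries a non-constant bounded harmonic function $h$, and $P_th=h$. But $[h,R]\ne0$, since otherwise $h\,du$ would be closed for every $u\in C_c^\infty(M)$.

Our first result is an inequality of the type introduced by C\'ordoba and Fefferman \cite{CF}. We use the convention $0\cdot\infty=0$.

\begin{theorem}\label{main1}
Let $1<p<2$ and $0<c<p-1$. For every measurable $v\ge0$ and every $f\in L^2(M)$,
\begin{equation}\label{two}
\int_M|Rf|^p(\M v)^{-c}\,d\mu\le C\int_M|f|^pv^{-c}\,d\mu,
\end{equation}
where $C$ depends only on $p$ and $c$.
\end{theorem}

The condition $c<p-1$ is sharp, as $f=v=1_{[0,1]}$ shows on the real line. From \eqref{two} we deduce a one-weight estimate.

\begin{theorem}\label{main2}
Let $1<p<2$, $\gamma>2/(2-p)$ and $1<s<1+\gamma(p-1)$. Let $0<w<\infty$ be a weight such that $\M$ is bounded on $L^s(w^\gamma d\mu)$, with norm $K$. Then for $f\in L^2(M)$,
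$$
\int_M|Rf|^pw\,d\mu\le CK^{s/\gamma}\int_M|f|^pw\,d\mu,
$$
where $C$ depends only on $p$, $\gamma$ and $s$.
\end{theorem}

In the setting of \cite{AM}, the self-improvement of the Muckenhoupt classes shows that every $w\in A_p\cap RH_{(2/p)'}$ satisfies this hypothesis for some $\gamma$ and $s$.

We now state the commutator theorem. Put $R_b^0=R$ and $R_b^k=[b,R_b^{k-1}]$. By Proposition \ref{JN} below, $R_b^kf$ is well defined when $b\in\bmo(M)$ and $f$ is bounded with compact support.

\begin{theorem}\label{main3}
Let $M$ be any complete manifold as above.
\begin{itemize}
\item[(i)] Let $1<p<q_+$. There is a constant $C$ such that for all $b\in\bmo(M)$, all $k\ge1$ and all bounded $f$ with compact support,
\begin{equation}\label{comm}
\|R_b^kf\|_p\le C^{k+1}k!\,\|b\|_{\bmo}^k\|f\|_p .
\end{equation}
If $p<2$, then $C$ depends only on $p$. If $2\le p<p_0$ and $R$ is bounded on $L^{p_0}$, then $C$ depends only on $p$, $p_0$ and $\|R\|_{p_0\to p_0}$.
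\item[(ii)] Conversely, let $1<p<\infty$. If \eqref{comm} holds for $k=1$ and all bounded $b$, then $R$ is bounded on $L^p$.
\end{itemize}
\end{theorem}

Thus on $\mathfrak R^n\sharp\,\R^m$ the commutator estimate holds if and only if $1<p<n$. On the manifolds of \cite{Ba} and \cite{CDLY} it holds for all $1<p<\infty$. As an application, we extend the two Euclidean consequences mentioned at the beginning. A Euclidean estimate with a smallness condition on the logarithm of the coefficient, as in (ii) below, is in \cite{BDGP}.

\begin{coro}\label{main4}
Suppose that $q_+>2$ and $q_+'<p<q_+$. There are constants $C,\eps_0>0$ with the following properties.
\begin{itemize}
\item[(i)] If $b\in\bmo(M)$, $u\in C_c^\infty(M)$, and $\omega$ is a smooth compactly supported vector field with $\nabla^*\omega=0$, then
$$
\Big|\int_Mb\,\nabla u\cdot\omega\,d\mu\Big|\le C\|b\|_{\bmo}\|\nabla u\|_p\|\omega\|_{p'}.
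$$
\item[(ii)] Let $b$ be bounded, with $\|b\|_{\bmo}\le\eps_0$. If $\omega\in L^2\cap L^p$ and $u\in W^{1,2}(M)$ is a weak solution of $\nabla^*(e^b\nabla u)=\nabla^*(e^b\omega)$, then $\|\nabla u\|_p\le C\|\omega\|_p$.
\end{itemize}
\end{coro}

In (ii) the constants do not depend on $\|b\|_\infty$.

We do not decide whether \eqref{two} holds for $p=2$, nor whether \eqref{comm} holds for $p=q_+$ when $R$ is bounded at that exponent. Also, on doubling manifolds with Gaussian bounds and $q_+>2$, the results of \cite{AM} cover more weights than Theorem \ref{main2} does.

\subsection{Structure and main techniques}
The passage from weights to commutators follows the conjugation argument of \cite{CRW}. The new part is Theorem \ref{main1}, where there are two difficulties.

\smallskip
(1) We have no kernel estimate and no covering lemma, so the unweighted bound of \cite{CJLL} cannot be localized to balls. We localize the potential $u=\int_0^\infty P_tf\,dt$ instead, by cutting off the integrand where $P_tv$ exceeds a level $\lambda$. The resulting function $u_\lambda$ equals $u$ on $\{\M v\le\lambda\}$, and so $\nabla u_\lambda=Rf$ there. It remains to estimate $\sqrt\Delta\,u_\lambda$.

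\smallskip
(2) The cut-off is rough, since no pointwise bound for $\nabla P_tv$ is available. Its gradient does define a Carleson measure in a suitable sense. However, a test function $\phi\in L^q$ meets this measure through the averages $\int_0^1P_{\sigma t}\phi\,d\sigma$, which involve all scales below $t$. We show that the mismatch between the scales $\sigma t$ and $t$ costs a factor $\sigma^{-2/q}$. This is integrable exactly when $q>2$, that is, when $p<2$.

\smallskip
Section 2 contains the estimates for Poisson extensions, including the Carleson embedding just described. Theorems \ref{main1} and \ref{main2} are proved in Section 3. Section 4 treats the John--Nirenberg inequality and the weights $e^b$. Theorem \ref{main3} is proved in Section 5, and Corollary \ref{main4} in Section 6.

\section{Preliminaries on the Poisson semigroup}

By completeness, the domain of $\sqrt\Delta$ is $W^{1,2}(M)$, and $C_c^\infty(M)$ is dense in it. The operator $R$ is the partial isometry defined by $\nabla=R\sqrt\Delta$ and $R=0$ on $\ker\Delta$. Its range is the closure in $L^2$ of $\{\nabla g:g\in W^{1,2}(M)\}$. We will use the following result.

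\begin{TheoremA}[{\cite[Corollary 1.2 and Theorem 5.1]{CJLL}}]
For $1<p\le2$ and $f\in L^2\cap L^p$ we have $\|Rf\|_p\le C_p\|f\|_p$, where $C_p$ depends only on $p$.
\end{TheoremA}

By subordination, $P_t$ has a positive symmetric kernel, and it is a contraction on every $L^p$. On $M\times(0,\infty)$ we write
$$
\D=\partial_t^2-\Delta,\qquad \on=(\nabla,\partial_t),
$$
and $\iint$ denotes integration with respect to $d\mu\,dt$. If $g\in L^1\cap L^\infty$, then $P_tg(x)$ is smooth and $\D P_tg=0$. Moreover $t\mapsto P_tg$ is smooth on $(0,\infty)$ with values in $W^{1,2}(M)$.

We fix some cut-off functions. Let $\theta$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $j\ge2$ let
$$
\zeta_j(t)=t\big(\theta(t/j)-\theta(jt)\big).
$$
Then $\zeta_j\in C_c^\infty(0,\infty)$, $\zeta_j(t)\uparrow t$, and $\int|\zeta_j''|\,dt\le C_1$ with $C_1$ absolute. For a fixed $o\in M$ let $\chi_k(x)=\min\{1,(2-d(x,o)/k)_+\}$. These functions have compact support, increase to $1$, and satisfy $|\nabla\chi_k|\le1/k$.

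\begin{lemma}\label{green}
Let $S>0$ be smooth on $M\times(0,\infty)$, and suppose that $|\nabla S|^2\le C_0S\,\D S$ for some $C_0>0$. Then
$$
\iint t\,\D S\le2C_1\sup_{t>0}\|S(\cdot,t)\|_1.
$$
\end{lemma}

\begin{proof}
Let $m$ be the supremum, which we may assume finite. Note that $\D S\ge0$. Integration by parts gives
\begin{align*}
\iint\zeta_j\chi_k^2\,\D S&=\iint\zeta_j''\chi_k^2S-2\iint\zeta_j\chi_k\nabla\chi_k\cdot\nabla S\\
&\le C_1m+\frac12\iint\zeta_j\chi_k^2\,\D S+\frac{2C_0m}{k^2}\int\zeta_j\,dt.
\end{align*}
Absorb the middle term, let $k\to\infty$, and then let $j\to\infty$.
\end{proof}

The next lemma is a weighted form of Stein's argument for the Littlewood--Paley function \cite{St}.

\begin{lemma}\label{square}
Let $p>1$, $0<c<p-1$ and $\delta>0$. Let $f,v\in L^1\cap L^\infty$ be non-negative, with $f\not\equiv0$. Put
$$
F=P_tf,\qquad W=\delta+P_tv,\qquad H=|\on\log F|+|\on\log W|.
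$$
Then
\begin{align}
\sup_{t>0}\int_MF^pW^{-c}\,d\mu&\le\int_Mf^p(\delta+v)^{-c}\,d\mu,\label{jensen}\\
\iint t\,F^pW^{-c}H^2&\le C_{p,c}\int_Mf^p(\delta+v)^{-c}\,d\mu.\label{sq}
\end{align}
\end{lemma}

\begin{proof}
Let $\alpha=c/(p-1)<1$. Since $P_t1\le1$, H\"older's inequality gives $P_t((\delta+v)^\alpha)\le W^\alpha$. Hence
$$
F^p\le P_t\big(f^p(\delta+v)^{-c}\big)\,\big(P_t((\delta+v)^\alpha)\big)^{p-1}
\le P_t\big(f^p(\delta+v)^{-c}\big)\,W^c,
$$
which proves \eqref{jensen}.

Let $S=F^pW^{-c}$, $\xi=\on\log F$ and $\eta=\on\log W$. Since $\D F=\D W=0$,
$$
\D S=S\big(p(p-1)|\xi|^2-2pc\,\xi\cdot\eta+c(c+1)|\eta|^2\big).
$$
The matrix of this quadratic form has determinant $pc(p-1-c)>0$. Therefore $SH^2\le C_{p,c}\,\D S$. Also $|\nabla S|\le pSH$, so Lemma \ref{green} applies and gives \eqref{sq}.
\end{proof}

We now prove the Carleson embedding. The case $\sigma=1$ of \eqref{dilate} below is a form of Uchiyama's lemma (see \cite{Ni}). What matters for us is the dependence on $\sigma$.

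\begin{proposition}\label{carleson}
Let $q>2$, let $W$ be as in Lemma \ref{square}, and let $\lambda>0$. For $\phi\in L^1\cap L^\infty$,
$$
\iint_{\{\lambda\le W\le2\lambda\}}\Big(\frac1t\int_0^tP_s|\phi|\,ds\Big)^q\,t\,|\on\log W|^2\le C_q\|\phi\|_q^q.
$$
\end{proposition}

\begin{proof}
We may assume that $\phi\ge0$ and $\phi\not\equiv0$. Let $S=(P_t\phi)^q$. Then $|\on S|^2=\frac q{q-1}S\,\D S$, and Lemma \ref{green} gives
\begin{equation}\label{fisher}
\iint t\,\frac{|\on S|^2}{S}\le C\|\phi\|_q^q.
\end{equation}
Let $B=e^{-W/\lambda}$. Then $0<B\le1$, and
$$
\D B=\lambda^{-2}B|\on W|^2,\qquad |\on B|^2=B\,\D B\le\D B.
$$
On $\{\lambda\le W\le2\lambda\}$ we have $|\on\log W|^2\le e^2\,\D B$.

Fix $0<\sigma\le1$ and put $Z(x,t)=S(x,\sigma t)$. We claim that
\begin{equation}\label{dilate}
\iint t\,Z\,\D B\le C\sigma^{-2}\|\phi\|_q^q.
\end{equation}
Since $\D S\ge0$, we have $\partial_t^2Z\ge\sigma^2\Delta Z$. Expanding $\partial_t^2(ZB)$ and using $\partial_t^2B=\D B+\Delta B$, we obtain
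$$
Z\,\D B\le\partial_t^2(ZB)-2\,\partial_tZ\,\partial_tB-\sigma^2B\Delta Z-Z\Delta B.
$$
Multiply by $\zeta_j\chi_k$. Integrate by parts twice in $t$ in the first term on the right, and once in $x$ in the last two terms. This gives
\begin{align*}
\iint\zeta_j\chi_kZ\,\D B\le C_1\|\phi\|_q^q&+2\iint\zeta_j\chi_k|\on Z|\,|\on B|\\
&+\frac1k\iint\zeta_j\big(|\nabla Z|+Z|\nabla B|\big).
\end{align*}
The last integral is finite. Indeed, $Z^{1-1/q}$, $\nabla Z^{1/q}$, $Z$ and $\nabla B$ are bounded in $L^2(M)$ for $t$ in the support of $\zeta_j$. For the middle term we use
$$
2|\on Z|\,|\on B|\le\frac12Z\,\D B+2\frac{|\on Z|^2}Z.
$$
After absorbing the first summand, we let $k\to\infty$ and then $j\to\infty$. Thus
$$
\iint t\,Z\,\D B\le2C_1\|\phi\|_q^q+4\iint t\,\frac{|\on Z|^2}Z.
$$
Now $|\on Z|^2/Z$ is at most the value of $|\on S|^2/S$ at $(x,\sigma t)$. A change of variable in $t$ and \eqref{fisher} give \eqref{dilate}.

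Let $d\nu=t\,\D B\,d\mu\,dt$. By Minkowski's inequality and \eqref{dilate},
$$
\Big\|\int_0^1P_{\sigma t}\phi\,d\sigma\Big\|_{L^q(\nu)}\le C\|\phi\|_q\int_0^1\sigma^{-2/q}\,d\sigma.
$$
The last integral is finite because $q>2$. This proves the proposition.
\end{proof}

\section{Weighted inequalities: proof of Theorems \ref{main1} and \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main1}]
It suffices to show that
\begin{equation}\label{goal}
\int_M|Rf|^p(\delta+\M v)^{-c}\,d\mu\le C\int_Mf^p(\delta+v)^{-c}\,d\mu
\end{equation}
for $\delta>0$ and non-negative $f,v\in L^1\cap L^\infty$. To pass to a general $v$, apply \eqref{goal} to $\chi_k\min\{v,k\}$, use dominated convergence on the right, and then let $\delta\downarrow0$. To pass to a general $f\in L^2$, split $f$ into four non-negative parts and truncate them in the same way. The truncations converge in $L^2$, so Fatou's lemma applies along a subsequence.

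We may assume that $f\not\equiv0$. Let $q=p'>2$, and fix $\eps>0$ and $N>0$. Put
$$
F=P_{t+\eps}f,\qquad W=\delta+P_{t+\eps}v,\qquad H=|\on\log F|+|\on\log W|.
$$
The results of Section 2 apply with $P_\eps f$ and $P_\eps v$ in place of $f$ and $v$. In particular, \eqref{jensen} and \eqref{sq} give
\begin{equation}\label{budget}
\sup_{t\ge0}\int_MF^pW^{-c}\,d\mu+\iint t\,F^pW^{-c}H^2\le C\int_Mf^p(\delta+v)^{-c}\,d\mu.
\end{equation}

\smallskip
{\bf Step 1: localization of the potential.}
Let $\theta_N(t)=\theta(t/N)$. For $\lambda>0$ define
$$
G=F\,\theta(W/\lambda),\qquad u=\int_0^\infty\theta_NF\,dt,\qquad u_\lambda=\int_0^\infty\theta_NG\,dt.
$$
The functions $F(\cdot,t)$ and $G(\cdot,t)$ are bounded in $W^{1,2}(M)$ for $0\le t\le2N$. Hence $u,u_\lambda\in W^{1,2}(M)$.

Let $E_\lambda=\{\delta+\M v\le\lambda\}$. If $x\in E_\lambda$, then $W(x,t)\le\lambda$ for all $t$, and so $u_\lambda(x)=u(x)$. The gradient of a Sobolev function vanishes almost everywhere on its zero set. Thus $\nabla u=\nabla u_\lambda=R\sqrt\Delta\,u_\lambda$ almost everywhere on $E_\lambda$, and Theorem A gives
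\begin{equation}\label{local}
\int_{E_\lambda}|\nabla u|^p\,d\mu\le C\|\sqrt\Delta\,u_\lambda\|_p^p.
\end{equation}

\smallskip
{\bf Step 2: an identity for $\sqrt\Delta\,u_\lambda$.}
Since $\D F=\D W=0$,
$$
\D G=\frac2\lambda\,\theta'(W/\lambda)\,\on F\cdot\on W+\frac1{\lambda^2}\,\theta''(W/\lambda)\,F|\on W|^2.
$$
Therefore $\D G\in L^1(M\times(0,2N))$, and
\begin{equation}\label{DG}
|\D G|\le CF\,|\on\log W|\,H\,1_{\{\lambda\le W\le2\lambda\}}.
\end{equation}

Take a real $\phi\in C_c^\infty(M)$ and put $\Gamma=\int_0^tP_s\phi\,ds$. Since $\phi$ lies in the domain of every power of $\Delta$, the function $\Gamma$ is smooth on $M\times[0,\infty)$. We have
$$
\Gamma(\cdot,0)=0,\qquad\partial_t\Gamma=P_t\phi,\qquad-\D\Gamma=\sqrt\Delta\,\phi.
$$
By Green's formula,
\begin{align*}
\int_M\phi\,\sqrt\Delta\,u_\lambda\,d\mu&=-\iint\theta_NG\,\D\Gamma\\
&=\int_MG(\cdot,0)\phi\,d\mu-\iint\Gamma\,\D(\theta_NG).
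\end{align*}
To justify this, insert the factor $\chi_k$. The terms containing $\nabla\chi_k$ are at most $k^{-1}\iint_{t\le2N}(G|\nabla\Gamma|+|\Gamma|\,|\nabla G|)$, which tends to $0$. All other integrands are integrable, as $\Gamma$ is bounded for $t\le2N$.

Expand $\D(\theta_NG)$, and integrate the term $2\theta_N'\Gamma\,\partial_tG$ by parts in $t$. We obtain
\begin{align*}
\int_M\phi\,\sqrt\Delta\,u_\lambda\,d\mu
&=\int_MG(\cdot,0)\phi\,d\mu+\iint G\,\big(\theta_N''\Gamma+2\theta_N'P_t\phi\big)-\iint\theta_N\Gamma\,\D G\\
&=:I+II+III.
\end{align*}

\smallskip
{\bf Step 3: estimates of the three terms.}
Clearly $|I|\le\|G(\cdot,0)\|_p\|\phi\|_q$. Since $\|\Gamma(\cdot,t)\|_q\le t\|\phi\|_q$, we also have
$$
|II|\le C\|\phi\|_q\Big(\frac1N\int_N^{2N}\|G(\cdot,t)\|_p^p\,dt\Big)^{1/p}.
$$
For $III$, note that $q>2$ and $2-2/q=2/p$ imply
$$
|\on\log W|\,H\le|\on\log W|^{2/q}H^{2/p}.
$$
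By \eqref{DG}, H\"older's inequality and Proposition \ref{carleson},
\begin{align*}
|III|&\le C\Big(\iint_{\{\lambda\le W\le2\lambda\}}\Big|\frac\Gamma t\Big|^qt\,|\on\log W|^2\Big)^{1/q}
\Big(\iint_{\{W\le2\lambda\}}t\,F^pH^2\Big)^{1/p}\\
&\le C\|\phi\|_q\Big(\iint_{\{W\le2\lambda\}}t\,F^pH^2\Big)^{1/p}.
\end{align*}
Take the supremum over $\|\phi\|_q\le1$, and use $0\le G\le F1_{\{W\le2\lambda\}}$. Together with \eqref{local}, this gives
\begin{align*}
\int_{E_\lambda}|\nabla u|^p\,d\mu\le{}&C\int_{\{W(\cdot,0)\le2\lambda\}}F(\cdot,0)^p\,d\mu\\
&+\frac CN\iint_{\{W\le2\lambda,\ N\le t\le2N\}}F^p+C\iint_{\{W\le2\lambda\}}t\,F^pH^2.
\end{align*}

\smallskip
{\bf Step 4: integration over the levels.}
Multiply the last inequality by $c\lambda^{-c-1}$ and integrate over $\lambda>0$. On the left, $1_{E_\lambda}$ becomes $(\delta+\M v)^{-c}$. On the right, $1_{\{W\le2\lambda\}}$ becomes $2^cW^{-c}$. By \eqref{budget},
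$$
\int_M|\nabla u|^p(\delta+\M v)^{-c}\,d\mu\le C\int_Mf^p(\delta+v)^{-c}\,d\mu,
$$
where $C$ depends only on $p$ and $c$. Finally,
$$
\sqrt\Delta\,u=P_\eps f+\int_N^{2N}\theta_N'(t)P_{t+\eps}f\,dt.
$$
As $N\to\infty$, the integral converges in $L^2$ to an element of $\ker\Delta$. Hence $\nabla u\to RP_\eps f$ in $L^2$. Also $RP_\eps f\to Rf$ in $L^2$ as $\eps\to0$. Fatou's lemma gives \eqref{goal}, and the proof of Theorem \ref{main1} is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume that $0<\int|f|^pw\,d\mu<\infty$. Put
$$
r=\frac{p\gamma}{\gamma-1},\qquad c=\frac s{\gamma-1},\qquad v=\Big(\frac{|f|^{r-p}}w\Big)^{1/c}.
$$
The conditions on $\gamma$ and $s$ give $r<2$ and $c<r-1$. Moreover
$$
|f|^rv^{-c}=|f|^pw=v^sw^\gamma.
$$
In particular $0<\M v<\infty$ almost everywhere. By H\"older's inequality and Theorem \ref{main1} at the exponent $r$,
\begin{align*}
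\int_M|Rf|^pw\,d\mu&\le\Big(\int_M|Rf|^r(\M v)^{-c}\,d\mu\Big)^{1-1/\gamma}\Big(\int_M(\M v)^sw^\gamma\,d\mu\Big)^{1/\gamma}\\
&\le CK^{s/\gamma}\int_M|f|^pw\,d\mu.\qedhere
\end{align*}
\end{proof}

\section{John--Nirenberg inequality and the weights $e^b$}

The two results of this section are Poisson versions of known martingale inequalities \cite{Ka,IK}; compare \cite{Va,SZ}. We include proofs because $M$ need not be stochastically complete.

\begin{proposition}\label{JN}
If $\|b\|_{\bmo}\le1$, then for all $x\in M$ and $t>0$,
$$
\Big\langle\exp\Big(\frac{|b-\av{b}_{x,t}|}{20}\Big)\Big\rangle_{x,t}\le4.
$$
In particular, $\bmo(M)\subset L^r_{\rm loc}(M)$ for every $r<\infty$.
\end{proposition}

\begin{proof}
Truncation does not increase $\|b\|_{\bmo}$, so by Fatou's lemma we may assume that $b$ is bounded. Note that $\av{|b-\av{b}_{y,s}|}_{y,s}\le2$ for all $(y,s)$.

Let $(X_s,Y_s)$ be the diffusion with generator $\D$ started at $(x,t)$, and let $T$ be the first time at which $Y_s=0$. Condition on the event that $X$ does not explode by time $T$. This event has probability $P_t1(x)>0$. By subordination and the strong Markov property, for every stopping time $\tau$ and every bounded $g$,
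$$
\E[g(X_T)\,|\,\mathcal F_\tau]=\av{g}_{X_\tau,Y_\tau}\qquad\text{on }\{\tau<T\}.
$$
The martingale $Z_s=\E[b(X_T)\,|\,\mathcal F_s]$ is therefore continuous before $T$. It is also continuous at $T$, because $T$ is predictable and $X$ is continuous. Moreover
$$
\E\big[\,|Z_\infty-Z_\tau|\ \big|\ \mathcal F_\tau\big]\le2
$$
for every stopping time $\tau$.

Let $\tau_0=0$, and let $\tau_{k+1}$ be the first time after $\tau_k$ at which $|Z_s-Z_{\tau_k}|=4$. The last inequality gives $\mathbb P(\tau_{k+1}<\infty\,|\,\mathcal F_{\tau_k})\le1/2$. Hence
$$
\mathbb P(|Z_\infty-Z_0|>4k)\le\mathbb P(\tau_k<\infty)\le2^{-k},
$$
and $\E\exp(|Z_\infty-Z_0|/20)\le\sum_{k\ge0}2^{-k}e^{(k+1)/5}\le4$. The last assertion follows because the Poisson kernel is locally bounded below.
\end{proof}

\begin{proposition}\label{doob}
Let $1<s\le2$ and $\|b\|_{\bmo}\le(s-1)/40$. Then $\M$ is bounded on $L^s(e^bd\mu)$, with a norm depending only on $s$.
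\end{proposition}

\begin{proof}
Let $w=e^b$ and $r=(1+s)/2$. By Proposition \ref{JN},
$$
\av{w}_{x,t}\,\av{w^{-1/(r-1)}}_{x,t}^{\,r-1}\le4\cdot4^{r-1}\le8.
$$
For $f\ge0$, H\"older's inequality then gives
\begin{equation}\label{Ar}
\av{f}_{x,t}^{\,r}\le8\,\frac{\av{f^rw}_{x,t}}{\av{w}_{x,t}}.
\end{equation}

We use Rota's construction \cite{Ro}. Fix $0=t_0<t_1<\dots<t_N$. Let $X_0,\dots,X_N$ be the Markov chain with initial measure $\mu$ and transitions $P_{t_k-t_{k-1}}$, where lost mass is sent to an absorbing point outside $M$. Let $\E$ denote integration on its $\sigma$-finite path space. Suppose that $k\ge1$ and that the event $\Lambda\subset\{X_k\in M\}$ depends only on $X_k,\dots,X_N$. By the Markov property and the symmetry of $P_{t_k}$,
\begin{equation}\label{rota}
\E[g(X_0)1_\Lambda]=\E[\av{g}_{X_k,t_k}1_\Lambda]\qquad(g\ge0).
\end{equation}
Define
$$
g^*=\max_{1\le k\le N}1_{\{X_k\in M\}}\frac{\av{|g|w}_{X_k,t_k}}{\av{w}_{X_k,t_k}}.
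$$
Split $\{g^*>\lambda\}$ according to the largest $k$ for which the ratio exceeds $\lambda$, and apply \eqref{rota} to $w$ and to $|g|w$ on each piece. This gives
$$
\lambda\,\E\big[w(X_0)1_{\{g^*>\lambda\}}\big]\le\int_M|g|w\,d\mu.
$$
Also $g^*\le\|g\|_\infty$. Since $s/r>1$, the Marcinkiewicz theorem yields
$$
\E\big[w(X_0)(g^*)^{s/r}\big]\le C_s\int_M|g|^{s/r}w\,d\mu.
$$

Take $g=f^r$. Since $P_tf\le\av{f}_{\cdot,t}$, \eqref{Ar} gives, for $1\le k\le N$,
$$
P_{2t_k}f(x)=\E\big[1_{\{X_k\in M\}}P_{t_k}f(X_k)\,\big|\,X_0=x\big]\le\E\big[(8g^*)^{1/r}\,\big|\,X_0=x\big].
$$
By Jensen's inequality, $\int\max_k(P_{2t_k}f)^sw\,d\mu\le C_s\int f^sw\,d\mu$. Now let $\{t_k\}$ increase to the set of positive rationals. This suffices, because $t\mapsto P_tf(x)$ is lower semicontinuous.
\end{proof}

\section{Boundedness of commutators: proof of Theorem \ref{main3}}

For bounded real $b$ and $z\in\mathbb C$, put $T_zf=e^{zb}R(e^{-zb}f)$. The map $z\mapsto T_z$ is entire with values in the bounded operators on $L^2$, and its $k$th derivative at $0$ is $R_b^k$.

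\begin{proposition}\label{conj}
Let $1<p<q_+$. There are $\eps,K>0$ such that $\|T_z\|_{p\to p}\le K$ whenever $|{\rm Re}\,z|\,\|b\|_{\bmo}\le\eps$. They depend only on the quantities listed in Theorem \ref{main3}(i).
\end{proposition}

\begin{proof}
Multiplication by $e^{iyb}$ is an isometry for real $y$, so we may take $z$ real.

\smallskip
{\bf Case I}: $1<p<2$. Let $\gamma=4/(2-p)$, $s=p$ and $w=e^{pzb}$. Put $\eps=(p-1)/(40p\gamma)$. If $|z|\,\|b\|_{\bmo}\le\eps$, then Proposition \ref{doob} shows that $\M$ is bounded on $L^s(w^\gamma d\mu)$. By Theorem \ref{main2}, $R$ is bounded on $L^p(w\,d\mu)$ with a norm depending only on $p$. This is the required bound for $T_z$.

\smallskip
{\bf Case II}: $2\le p<p_0$, and $R$ is bounded on $L^{p_0}$. Let $\eps_1$ and $K_1$ be the constants of Case I for the exponent $3/2$. Fix a real $\tau$ with $|\tau|\,\|b\|_{\bmo}\le\eps_1$, and consider the holomorphic family $\zeta\mapsto T_{\zeta\tau}$ for $0\le{\rm Re}\,\zeta\le1$. It is uniformly bounded on $L^2$, because $b$ is bounded. Its norm on $L^{p_0}$ is $\|R\|_{p_0\to p_0}$ when ${\rm Re}\,\zeta=0$. Its norm on $L^{3/2}$ is at most $K_1$ when ${\rm Re}\,\zeta=1$.

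Define $\vartheta\in(0,1)$ by $1/p=(1-\vartheta)/p_0+2\vartheta/3$. Stein's interpolation theorem gives
$$
\|T_{\vartheta\tau}\|_{p\to p}\le\|R\|_{p_0\to p_0}^{1-\vartheta}K_1^\vartheta.
$$
So we may take $\eps=\vartheta\eps_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
(i) If $\|b\|_{\bmo}=0$, then $b$ is constant and there is nothing to prove. If $b$ is bounded and not constant, apply Cauchy's estimate on the circle $|z|=\eps/\|b\|_{\bmo}$. By Proposition \ref{conj},
$$
\|R_b^kf\|_p\le Kk!\,\eps^{-k}\|b\|_{\bmo}^k\|f\|_p\qquad(f\in L^2\cap L^p).
$$
For general $b$, let $b_N=\max\{-N,\min\{b,N\}\}$, so that $\|b_N\|_{\bmo}\le\|b\|_{\bmo}$. If $f$ is bounded with compact support, then $b_N^jf\to b^jf$ in $L^2$ for each $j$, by Proposition \ref{JN}. Since
$$
R_b^kf=\sum_{j=0}^k(-1)^j\binom kjb^{k-j}R(b^jf),
$$
a subsequence of $R_{b_N}^kf$ converges almost everywhere to $R_b^kf$. Fatou's lemma gives \eqref{comm}.

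(ii) Let $f$ be a function and $\omega$ a vector field, both with compact support, such that $|f|$ and $|\omega|$ take finitely many values. Partition the union of their supports into sets $E_1,\dots,E_N$ on which $|f|$ and $|\omega|$ are constant. Let $b$ be equal to independent random signs on the sets $E_i$, and to $1$ elsewhere. Then $\|b\|_{\bmo}\le1$ and
$$
Rf=b\,[b,R]f+bR(bf).
$$
Pair this identity with $\omega$ and take the expectation. Since $R$ is a contraction on $L^2$,
\begin{align*}
\Big|\int_MRf\cdot\omega\,d\mu\Big|&\le C\|f\|_p\|\omega\|_{p'}+\sum_i\Big|\int_{E_i}R(f1_{E_i})\cdot\omega\,d\mu\Big|\\
&\le C\|f\|_p\|\omega\|_{p'}+\sum_i\|f1_{E_i}\|_2\|\omega1_{E_i}\|_2.
\end{align*}
The last sum equals $\int|f|\,|\omega|\,d\mu$, which is at most $\|f\|_p\|\omega\|_{p'}$. By density, $R$ is bounded on $L^p$. The proof of Theorem \ref{main3} is complete.
\end{proof}

\section{Applications: proof of Corollary \ref{main4}}

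\begin{proof}[Proof of Corollary \ref{main4}]
The exponents $2$, $p$ and $p'$ all lie in $(1,q_+)$.

(i) By truncation we may assume that $b$ is bounded. Let $f=\sqrt\Delta\,u$. Then $Rf=\nabla u$ and $f=R^*\nabla u$, so $\|f\|_p\le\|R\|_{p'\to p'}\|\nabla u\|_p$. The field $\omega$ is orthogonal to the range of $R$. Therefore
$$
\int_Mb\,\nabla u\cdot\omega\,d\mu=\int_M[b,R]f\cdot\omega\,d\mu,
$$
and the commutator estimate for $f\in L^2\cap L^p$ gives the result.

(ii) Let $\Pi=RR^*$, which is the orthogonal projection onto the range of $R$. Put
$$
\Pi_z=e^{zb}\Pi e^{-zb}=T_z(T_{-\bar z})^*.
$$
By Proposition \ref{conj}, there are $\eps>0$ and $K\ge1$ such that $\Pi_z$ has norm at most $K$ on both $L^2$ and $L^p$ when $|z|\,\|b\|_{\bmo}\le\eps$. Take $\eps_0=\eps/(4K)$. Then this bound holds for $|z|\le4K$, and the Schwarz lemma shows that $\Pi-\Pi_{-1}$ has norm at most $1/2$ on both spaces.

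The equation says that $\Pi(e^b\nabla u)=\Pi(e^b\omega)$, that is, $\Pi_{-1}\nabla u=\Pi_{-1}\omega$. Since $\Pi\nabla u=\nabla u$,
$$
\nabla u=(\Pi-\Pi_{-1})\nabla u+\Pi_{-1}\omega.
$$
Hence $\nabla u=\sum_{j\ge0}(\Pi-\Pi_{-1})^j\Pi_{-1}\omega$ in $L^2$. The series also converges in $L^p$, and $\|\nabla u\|_p\le2K\|\omega\|_p$.
\end{proof}

\end{document}
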